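\documentclass[12pt,centertags,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[a4paper,width=16.2cm,top=3cm,bottom=3cm]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\DeclareMathOperator{\Prob}{Prob}
\DeclareMathOperator{\Leb}{Leb}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\re}{Re}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\U}{\mathrm{U}}
\newcommand{\FS}{{\rm FS}}
\newcommand{\Ac}{\mathscr{A}}
\newcommand{\Tc}{\mathscr{T}}
\newcommand{\ov}{\overline}

\title[Permanental roots of unitary random matrices]{Large deviation theorem for permanental roots\\ of unitary random matrices}
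\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We extend Dinh's moment criterion for the equidistribution of zeros to polynomials depending on a Haar unitary matrix $U$, with a limit measure which may fill a disc. We use it to prove Fyodorov's conjecture on the roots of $\per(z-U)$. We also obtain the local law at the optimal scale, identify the local limit of the roots as the zeros of the Gaussian entire function, and show that $\per U$ is asymptotically Gaussian.
\end{abstract}

\maketitle

\noindent {\bf Classification AMS 2020 :} 60B20, 15A15, 30C15.

\medskip

\noindent {\bf Keywords :} logarithmic potential, permanental polynomial, circular unitary ensemble, Gaussian entire function.

\section{Introduction}

Fix a probability measure $\mu_0$ on the closure of the unit disc $\D\subset\C$, and suppose that its logarithmic potential
$$u_0(z):=\int \log|z-\zeta|\,d\mu_0(\zeta)$$
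is continuous on $\C$. For a monic polynomial $Q$ with zeros $\zeta_1,\ldots,\zeta_n$, put $\mu_Q:=\frac1n\sum\delta_{\zeta_j}$. We measure the deviation of $\mu_Q$ from $\mu_0$ by
$$\dist(\mu_Q,\mu_0):=\int_\C\Big|\frac1n\log|Q|-u_0\Big|\,\omega_\FS,\qquad \omega_\FS:=\frac{d\Leb(z)}{\pi(1+|z|^2)^2}.$$
Convergence for this distance implies weak convergence.

Dinh \cite{Dinh} showed that if $\mu_0$ is carried by a smooth arc and $u_0$ is H\"older continuous, an upper bound $\E|Q(z)|^\alpha\leq c_ne^{\alpha nu_0(z)}$ on this arc already gives a large deviation estimate for $\dist(\mu_Q,\mu_0)$. The reason is that the maximum principle turns a one-sided bound for the potential into an $L^1$ bound. Our aim is to use this idea for the permanental polynomials of unitary matrices, whose roots are expected to fill a disc. Outside the disc, Dinh's argument still works. Inside, we complete it with a concentration inequality on the unitary group.

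Let $2\leq n\leq N$ and let $U$ be a random element of $\U(N)$, distributed according to the Haar measure. Denote by $\Ac(n,N)$ the space of polynomials in the entries of the first $n$ rows of $U$ which have degree at most 1 in each of these rows. The abstract form of our result is the following.

\begin{theorem}\label{th_abstract}
Let $\mu_0,u_0$ be as above and let $Q$ be a monic polynomial of degree $n$ with coefficients in $\Ac(n,N)$. Suppose that for some $c_n\geq1$
$$\E|Q(z)|^4\leq c_ne^{4nu_0(z)}\quad\text{and}\quad \E|Q(z)|^2\geq c_n^{-1}e^{2nu_0(z)}\quad\text{for all } z\in\ov\D.$$
Then, with a universal constant $A>0$, we have for every $\delta>0$
$$\Prob\big\{\dist(\mu_Q,\mu_0)\geq\delta\big\}\leq Ac_n^3e^{-A^{-1}\delta\sqrt n}.$$
\end{theorem}

Note that the second hypothesis cannot be dropped: $Q(z)=z^n$ satisfies the first one for every radial measure $\mu_0$.

We turn to the application. The permanent of an $n\times n$ matrix $M$ is $\per M:=\sum_\pi\prod_i M_{i\pi(i)}$, where $\pi$ runs over all permutations. The zeros of $\per(z-M)$ are called the {\it permanental roots} of $M$. In 2006, Fyodorov \cite{Fyodorov} computed the second moment of this polynomial for the Gaussian ensembles and for the circular unitary ensemble, and conjectured the limit distribution of the roots in each case. For a Haar unitary matrix, the predicted density is
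$$\frac{2}{\pi(1+|z|^2)^2}\quad\text{on }\D,$$
although all eigenvalues lie on the unit circle.

We prove this conjecture, together with its analogue for all square truncations. For $0<\rho\leq1$, let $\nu_\rho$ be the probability measure on $\D$ with density $\pi^{-1}(1+\rho)(1+\rho|z|^2)^{-2}$. So $\nu_1$ is Fyodorov's measure, and $\nu_\rho$ tends to the circular law as $\rho\to0$.

\begin{theorem}\label{th_main}
Let $8\leq n\leq N$ and $\rho:=n/N$. Let $U_n$ be the upper left $n\times n$ corner of $U$ and $Q(z):=\per(z-\rho^{-1/2}U_n)$. There is a universal constant $A>0$ such that for every $\delta>0$
$$\Prob\big\{\dist(\mu_Q,\nu_\rho)\geq\delta\big\}\leq An^{12}e^{-A^{-1}\delta\sqrt n}.$$
In particular, the empirical measure of the permanental roots of an $n\times n$ Haar unitary matrix converges almost surely to $\nu_1$, for any coupling of the different dimensions.
\end{theorem}

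The Gaussian cases of Fyodorov's conjectures were settled recently. Feng--Yao \cite{FengYao} treated the GOE and the GUE. They also obtained the Ginibre case, see the account in \cite{HanSong}. Han--Song \cite{HanSong} extended the latter to independent entries satisfying a Dini condition, with a variance profile. The combination of second and fourth moments with concentration of the logarithm, which we use inside the disc, appears in their work, where it relies on the independence of the rows. To our knowledge, the unitary case was open.

The results just quoted describe the global distribution of the roots. For $N=n$, we can go down to the distance between neighbouring roots. Recall that the {\it Gaussian entire function} is
$$f(w):=\sum_{k\geq0}g_k\frac{w^k}{\sqrt{k!}},$$
where the $g_k$ are independent standard complex Gaussian variables, see \cite{HKPV}.

\begin{theorem}\label{th_local}
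Let $\zeta_1,\ldots,\zeta_n$ be the permanental roots of an $n\times n$ Haar unitary matrix. Fix $0<R<1$. For a $C^2$ function $\phi$ supported in $\{|z|\leq R\}$, define
$$D_n(\phi):=\sum_{j=1}^n\phi(\zeta_j)-n\int\phi\,d\nu_1.$$
\begin{enumerate}
\item There is $A=A(R)>0$ such that $\E|D_n(\phi)|\leq A\int|\Delta\phi|\,d\Leb$ for all $n\geq A$ and all such $\phi$.
\item For each $z\in\D$, the point process $\big\{\sqrt{2n}\,(\zeta_j-z)/(1+|z|^2)\big\}_j$ converges in law, for the vague topology, to the zero set of $f$.
\item For fixed $\phi$, the variable $D_n(\phi)$ converges in $L^1$ to the constant
$$-\frac1\pi\int\phi(z)\Big[\frac1{(1-|z|^2)^2}+\frac1{(1+|z|^2)^2}\Big]d\Leb(z).$$
\end{enumerate}
\end{theorem}

Note that the bound in (1) is invariant under dilations of $\phi$. So Fyodorov's law holds in the bulk at every scale much larger than $n^{-1/2}$, and (2) shows that this scale is optimal. By (3), smooth linear statistics in the bulk have no fluctuations in the limit, in contrast with those of Ginibre eigenvalues. We do not study the local behaviour near the unit circle.

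At $z=0$, the proof also gives the limit law of the permanent itself.

\begin{corollary}\label{cor_per}
Let $U$ be an $n\times n$ Haar unitary matrix. Then $\binom{2n-1}{n}^{1/2}\per U$ converges in law to a standard complex Gaussian variable. The total variation distance between the law of its real part and $\mathcal N(0,\frac12)$ is $O(n^{-1/2})$.
\end{corollary}

This Gaussian law was observed numerically by Rivin \cite{Rivin}. It is also suggested by a conjecture of Hunter-Jones on the moments of $\per U$, studied by Nezami \cite{Nezami}. We do not prove the convergence of all moments. For anticoncentration of permanents of Ginibre matrices, see Koehler--Leung \cite{KL}.

\medskip

Section \ref{s_abstract} contains the potential-theoretic estimate, the concentration inequality and the proof of Theorem \ref{th_abstract}. In Section \ref{s_per}, we express moments of permanents as integrals over $2\times2$ matrices and deduce the other results.

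\section{Large deviation theorem for polynomials on the unitary group}\label{s_abstract}

In this section, $c$ and $C$ denote positive universal constants which may change from line to line. We first show that the potential only needs to be controlled on $\ov\D$. This is a variant of \cite[Prop.~2.2]{Dinh}.

\begin{proposition}\label{prop_dist}
There is a probability measure $\tau$ on $\ov\D$ such that every monic polynomial $Q$ of degree $n$ satisfies
$$\dist(\mu_Q,\mu_0)\leq\frac32\int|v|\,d\tau,\qquad\text{where } v:=\frac1n\log|Q|-u_0.$$
\end{proposition}
\begin{proof}
The function $v$ is subharmonic on $\{|z|>1\}\cup\{\infty\}$ and vanishes at $\infty$. So its mean on a circle $\{|z|=s\}$ with $s>1$ is non-negative. The function $v^+:=\max(v,0)$ is subharmonic on the same domain and continuous up to the boundary. So its mean on this circle is at most its mean on the unit circle. Since $|v|=2v^+-v$ and the radial measure $\omega_\FS$ has mass $1/2$ outside $\D$, we get
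$$\int_{|z|>1}|v|\,\omega_\FS\leq\frac1{2\pi}\int_0^{2\pi}v^+(e^{i\vartheta})\,d\vartheta.$$
It suffices to take $\tau:=\frac23\big(\omega_\FS|_\D+\frac{d\vartheta}{2\pi}\big)$.
\end{proof}

For a function $g$ on $\U(N)$ and $i<j$, let $\Var_{ij}(g)$ be its conditional variance given all rows except those of indices $i,j$. This is the variance of $V\mapsto g(VU)$, where $V$ is Haar distributed in the copy of $\U(2)$ acting on these two rows. We need a spectral gap inequality of Kac type. The proof follows the induction of Carlen--Carvalho--Loss \cite{CCL} and Caputo \cite{Caputo}.

\begin{lemma}\label{lemma_gap}
For $N\geq2$ and every real function $g\in L^2(\U(N))$, we have
$$\Var(g)\leq\frac3{N+1}\sum_{i<j}\E\Var_{ij}(g).$$
\end{lemma}
\begin{proof}
For $N=2$ this is an equality. Let $N\geq3$. For a function $h$ on the unit sphere of $\C^N$, let $Kh(x)$ be the mean of $h$ on the unit sphere of $x^\perp$. The operator $K$ commutes with $\U(N)$. So it is a scalar on each space $H_{p,q}$ of spherical harmonics of bidegree $(p,q)$, because these spaces are irreducible and pairwise inequivalent \cite[Ch.~12]{Rudin}. Averaging over phases shows that this scalar is 0 for $p\neq q$.

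The space $H_{p,p}$ contains a polynomial of degree $p$ in $|x_1|^2$, and
$$K\big(|x_1|^{2p}\big)=\binom{N+p-2}{p}^{-1}(1-|x_1|^2)^p.$$
Hence the eigenvalue on $H_{p,p}$ is $(-1)^p\binom{N+p-2}{p}^{-1}$. On functions of mean zero, all eigenvalues $\kappa$ of $K$ therefore lie in $\big[-\frac1{N-1},\frac2{N(N-1)}\big]$.

Assume $\E g=0$. Let $U^{(i)}$ be the $i$-th row and write $\E(g\,|\,U^{(i)})=h_i(U^{(i)})$. The $N\times N$ matrix with diagonal entries 1 and other entries $\kappa$ has eigenvalues $1-\kappa$ and $1+(N-1)\kappa$, both at most $1+2/N$. Thus
$$\Big\|\sum_ih_i(U^{(i)})\Big\|_2^2=\sum_i\|h_i\|_2^2+\sum_{i\neq j}\langle h_i,Kh_j\rangle\leq\Big(1+\frac2N\Big)\sum_i\|h_i\|_2^2.$$
As $\sum\|h_i\|_2^2=\langle g,\sum h_i(U^{(i)})\rangle$, the Cauchy--Schwarz inequality gives $\sum\|h_i\|_2^2\leq(1+2/N)\Var(g)$.

Given one row, the other rows are obtained from a fixed orthonormal family by a Haar element of $\U(N-1)$. The induction hypothesis then yields
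$$N\Var(g)=\sum_i\Big(\E\Var(g\,|\,U^{(i)})+\|h_i\|_2^2\Big)\leq\frac{3(N-2)}N\sum_{i<j}\E\Var_{ij}(g)+\Big(1+\frac2N\Big)\Var(g).$$
We conclude using $N-1-2/N=(N-2)(N+1)/N$.
\end{proof}

\begin{lemma}\label{lemma_U2}
Let $P$ be a polynomial of degree at most $2$ in the entries of $V\in\U(2)$. Let $\epsilon>0$ and $g:=\log\max(|P|,\epsilon)$. Then
$$\Var(e^{\theta g/2})\leq C\theta^2\,\E e^{\theta g}\quad\text{for } |\theta|\leq1/16.$$
\end{lemma}
\begin{proof}
We may assume that $P$ is not identically zero on $\U(2)$. Write
$$V=e^{i\vartheta_0}\begin{pmatrix}e^{i\vartheta_1}\cos\vartheta_3&e^{i\vartheta_2}\sin\vartheta_3\\-e^{-i\vartheta_2}\sin\vartheta_3&e^{-i\vartheta_1}\cos\vartheta_3\end{pmatrix}.$$
The Haar measure is the image of a measure with bounded density on the $4$-torus, and $P$ becomes a trigonometric polynomial of degree at most 2 in each angle.

If $q$ is a polynomial of degree at most 4 in one variable and $q_k$ is any of its coefficients, then
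$$\int_0^{2\pi}|q(e^{i\vartheta})|^{-1/8}d\vartheta\leq C|q_k|^{-1/8}.$$
To see this, factor $q$ and use H\"older's inequality together with $\int|e^{i\vartheta}-\zeta|^{-1/2}d\vartheta\leq C(1+|\zeta|)^{-1/2}$. We apply this estimate to the four angles in turn, following a largest Fourier coefficient of $P$. This gives $\E|P|^{-1/8}\leq C(\max|P|)^{-1/8}$.

The function $h:=\max g-g$ satisfies $0\leq h\leq\log(\max|P|/|P|)$, so $\E e^{h/8}\leq C$. Consequently,
$$\Var(e^{-\theta h/2})\leq\E(e^{-\theta h/2}-1)^2\leq\theta^2\,\E(h^2e^{h/16})\leq C\theta^2,$$
while $\E e^{-\theta h}\geq c$ by Jensen's inequality. Multiplying by $e^{\theta\max g}$ gives the estimate.
\end{proof}

\begin{proposition}\label{prop_conc}
Let $F\in\Ac(n,N)$ and $B\geq1$ be such that $\E|F|^4\leq B$ and $\E|F|^2\geq B^{-1}$. Then
$$\E\exp\Big(\frac c{\sqrt n}\big|\log|F|\big|\Big)\leq CB^3.$$
\end{proposition}
\begin{proof}
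Put $g:=\log\max(|F|,\epsilon)$ and $\Lambda(\theta):=\E e^{\theta g}$. When $V\in\U(2)$ acts on two rows, $F(VU)$ has degree at most 2 in the entries of $V$. It is constant unless one of these rows is among the first $n$, which leaves at most $nN$ pairs. By Lemmas \ref{lemma_gap} and \ref{lemma_U2},
$$\Lambda(\theta)-\Lambda(\theta/2)^2\leq C_0n\theta^2\Lambda(\theta)\quad\text{for }|\theta|\leq1/16,$$
with $C_0$ universal. If also $C_0n\theta^2\leq1/2$, we get $\Lambda(\theta)\leq e^{2C_0n\theta^2}\Lambda(\theta/2)^2$. We iterate this inequality as in Aida--Stroock \cite{AS}. Since $g$ is bounded, $\Lambda(2^{-k}\theta)^{2^k}\to e^{\theta\E g}$, and so $\Lambda(\theta)\leq e^{2+\theta\E g}$.

Take $\theta:=c/\sqrt n$ with $c$ small. Applying the last bound to $\pm\theta$ and letting $\epsilon\to0$, we obtain
$$\E|F|^\theta\cdot\E|F|^{-\theta}\leq e^4.$$
By H\"older's inequality, $\E|F|^\theta\leq B$ and $\E|F|^2\leq(\E|F|^\theta)^p(\E|F|^4)^{1-p}$ with $p=2/(4-\theta)$. The latter gives $\E|F|^\theta\geq B^{-3}$. Hence $\E|F|^\theta+\E|F|^{-\theta}\leq(1+e^4)B^3$.
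\end{proof}

\noindent{\bf Proof of Theorem \ref{th_abstract}.}
For $z\in\ov\D$, apply Proposition \ref{prop_conc} to $e^{-nu_0(z)}Q(z)$. With $v$ as in Proposition \ref{prop_dist}, we get $\E e^{c\sqrt n|v(z)|}\leq Cc_n^3$. That proposition and Jensen's inequality imply
$$\E\exp\Big(\frac23c\sqrt n\,\dist(\mu_Q,\mu_0)\Big)\leq\int\E e^{c\sqrt n|v|}\,d\tau\leq Cc_n^3.$$
Markov's inequality completes the proof. \hfill$\square$

\section{Global and local laws for permanental roots}\label{s_per}

Since $U$ and $-U$ have the same law, we work throughout with
$$F_z:=\per(z+U_n),\qquad r:=|z|^2.$$
To apply Theorem \ref{th_abstract}, we have to compare the moments of $F_z$ with the potential of $\nu_\rho$.

\begin{lemma}\label{lemma_pot}
Let $h_\rho$ be the logarithmic potential of $\nu_\rho$. For $|z|\leq1$, we have
$$e^{2h_\rho(z)}=\Big(\frac{1+\rho r}{1+\rho}\Big)^{1+1/\rho}=\max_{0\leq s\leq1/\rho}\psi(s),\qquad\text{where }\psi(s):=(r+s)(1-\rho s)^{1/\rho}.$$
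The maximum is attained at $s_*:=(1-r)/(1+\rho)$.
\end{lemma}
\begin{proof}
Extend the function given by the first formula by $\log|z|$ outside $\D$. The extension is $C^1$ and its Laplacian is $2\pi\nu_\rho$, so it is $h_\rho$. The function $\log\psi$ is concave, with derivative $(r+s)^{-1}-(1-\rho s)^{-1}$. Finally, $r+s_*=1-\rho s_*=(1+\rho r)/(1+\rho)$.
\end{proof}

For $p=1$ or $2$, let $Z$ denote the $p\times p$ corner of a Haar element of $\U(N)$. Its law is classical, see e.g. \cite{FK}. For $p=1$, the variable $|Z|^2$ has density $(N-1)(1-a)^{N-2}$ on $[0,1]$. For $p=2$ and $N\geq4$, the matrix $Z$ has density
\begin{equation}\label{e_density}
\pi^{-4}(N-1)(N-2)^2(N-3)\,J(Z)^{N-4},\qquad J(Z):=\det(1-ZZ^*),
\end{equation}
on the set of contractions.

The next identity is the bosonic colour--flavour transformation of Zirnbauer \cite{Zirnbauer}, see also \cite{Fyodorov, FK}. We include a short proof. We write $x\cdot y:=\sum x_iy_i$, without conjugation.

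\begin{lemma}\label{lemma_dual}
For vectors $x_j,y_j,x_j',y_j'\in\C^N$, $1\leq j\leq p$, we have
\begin{equation}\label{e_dual}
\E\exp\sum_j\big(y_j\cdot Ux_j+y_j'\cdot\ov Ux_j'\big)=\E\exp\sum_{j,k}\big(Z_{jk}\,x_j\cdot x_k'+\ov Z_{jk}\,y_j\cdot y_k'\big).
\end{equation}
\end{lemma}
\begin{proof}
For $N\times N$ matrices $B,B'$, put $I(B,B'):=\E\exp\tr(BU+B'U^*)$. The identity $I(gBh,h^{-1}B'g^{-1})=I(B,B')$ holds for unitary $g,h$. By analytic continuation, it holds for all invertible $g,h$. Taking $h=B'g^{-1}$ and using continuity, we get $I(B,B')=I(gBB'g^{-1},1)$. The closure of every conjugacy class contains a diagonal matrix. So $I(B,B')$ depends only on the eigenvalues of $BB'$.

Let $x,y,x',y'$ be the $N\times p$ matrices with the given columns. The left side of \eqref{e_dual} is $I(xy^T,y'x'^T)$. The right side is $I(x'^Tx,y^Ty')$, where the $p\times p$ matrices are completed with zeros. The products $xy^Ty'x'^T$ and $x'^Txy^Ty'$ have the same non-zero eigenvalues, with multiplicities.
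\end{proof}

We use vectors in $\C^n\subset\C^N$. Observe that $F_z$ is the coefficient of $\prod_{i\leq n}x_iy_i$ in $\exp(z\,x\cdot y+y\cdot Ux)$. By {\it extraction at $z$ in the index $j$}, we mean the following operation: multiply by $\exp(z\,x_j\cdot y_j+\ov z\,x'_j\cdot y'_j)$, then take the coefficient of the product of all coordinates of $x_j,y_j,x_j',y_j'$.

On the right side of \eqref{e_dual}, the exponential is a product over the $n$ coordinates, so extraction produces an $n$-th power. For $p=1$ and $p=2$ respectively, we obtain
\begin{equation}\label{e_moments}
\E|F_z|^2=\E(r+|Z|^2)^n\qquad\text{and}\qquad\E|F_{z_1}F_{z_2}|^2=\E\,\Phi(Z,\ov Z)^n,
\end{equation}
where
$$\Phi(Z,Z'):=|z_1z_2|^2+\sum_{j,k=1}^2z_{3-j}\ov z_{3-k}Z_{jk}Z'_{jk}+\per Z\,\per Z'.$$
For $N=n$, the first formula is due to Fyodorov. When $z_1=z_2=z$, the function $\Phi(Z,\ov Z)$ becomes
$$\Phi_r(Z):=r^2+r\|Z\|^2+|\per Z|^2,$$
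where $\|\cdot\|$ is the Hilbert--Schmidt norm. For a contraction $Z$, the arithmetic-geometric mean inequality gives
\begin{equation}\label{e_amgm}
\Phi_r(Z)\leq\big(r+\tfrac12\|Z\|^2\big)^2\qquad\text{and}\qquad J(Z)\leq\big(1-\tfrac12\|Z\|^2\big)^2.
\end{equation}

\medskip

\noindent{\bf End of the proof of Theorem \ref{th_main}.}
Let $|z|\leq1$. By \eqref{e_moments} and rescaling,
$$\E|Q(z)|^2=\rho(N-1)\int_0^{1/\rho}(r+s)^n(1-\rho s)^{N-2}ds\geq\frac n2\int_{s_*}^{s_*+1/n}\psi(s)^nds.$$
On the last interval we have $1-\rho s\geq1/4$, hence $(\log\psi)'\geq-4$. Therefore $\E|Q(z)|^2\geq\frac12e^{-4}e^{2nh_\rho(z)}$.

For the fourth moment, we use \eqref{e_density}, \eqref{e_moments}, \eqref{e_amgm} and polar coordinates in $\C^4$, with $s:=\|Z\|^2/(2\rho)$. This gives
\begin{align*}
\E|Q(z)|^4&\leq Cn^4\int_0^{1/\rho}(r+s)^{2n}(1-\rho s)^{2N-8}s^3ds\\
&\leq Cn^4\int_0^{1/\rho}\psi(s)^{2n-16}(1+s)^{19}e^{-8s}ds\ \leq\ Cn^4e^{4nh_\rho(z)}.
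\end{align*}
Here we used $(1-\rho s)^{16/\rho-8}\leq e^{-8s}$ and $e^{-2h_\rho}\leq2e$. So Theorem \ref{th_abstract} applies with $c_n=Cn^4$ and $C$ universal. The almost sure convergence follows from the Borel--Cantelli lemma. \hfill$\square$

\medskip

From now on, $N=n$ is large and $|z|\leq R<1$. Constants may depend on $R$, and all estimates are uniform in $z$. Define
$$t:=\frac{1-r}2,\qquad m:=\frac{1+r}2=e^{h_1(z)},\qquad\lambda_z:=\frac{n^2t}{m^2},$$
$$\sigma_z^2:=\E|F_z|^2,\qquad Y_z:=\frac{F_z}{\sigma_z},\qquad S_z:=\frac{1-r}{|\det(1-\ov zU)|^2}.$$
Note that $\lambda_z$ is of order $n^2$ and that $(r+a)(1-a)=m^2-(a-t)^2$. We will show that $Y_z$ is approximately $\sqrt{S_z}$ times a Gaussian variable.

Let $\xi$ run over an orthonormal basis of the real space of skew-Hermitian matrices. We let it act on functions by $\xi g(U):=\frac d{ds}g(e^{s\xi}U)|_{s=0}$, and we put
$$Lg:=\sum_\xi\xi(\xi g),\qquad\Gamma(g,h):=\sum_\xi(\xi g)(\xi h).$$
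The form $\Gamma$ is complex bilinear and $\E(g\,Lh)=-\E\Gamma(g,h)$. We have $\sum_\xi\xi_{ij}\ov\xi_{kl}=\delta_{ik}\delta_{jl}$ and $\sum_\xi\xi_{ij}\xi_{kl}=-\delta_{il}\delta_{jk}$. It follows that $L(y\cdot Ux)=-n\,y\cdot Ux$ and
\begin{align}
\Gamma(y_1\cdot Ux_1,\ y_2\cdot Ux_2)&=-(y_1\cdot Ux_2)(y_2\cdot Ux_1),\label{e_hol}\\
\Gamma(y\cdot Ux,\ y'\cdot\ov Ux')&=(x\cdot x')(y\cdot y').\label{e_mixed}
\end{align}

\begin{lemma}\label{lemma_S}
We have $\E(S_zS_{z'})=|1-z\ov z'|^{-2}$. For each integer $p\geq1$, $\E S_z^{-p}$ is bounded. Moreover, $\Gamma(\log S_z,\log S_z)\leq Cn$.
\end{lemma}
\begin{proof}
The Schur functions $s_\kappa(U)$, for partitions $\kappa$ with at most $n$ parts, are orthonormal, and the others vanish. We use the Cauchy identities \cite[I.4]{Macdonald}
$$\prod(1-\alpha_i\beta_j)^{-1}=\sum s_\kappa(\alpha)s_\kappa(\beta),\qquad\prod(1+\alpha_i\beta_j)=\sum s_{\kappa'}(\alpha)s_\kappa(\beta).$$
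They give
$$\E\big|\det(1-\ov zU)\det(1-\ov z'U)\big|^{-2}=\sum_\kappa|s_\kappa(z,z')|^2=\frac1{(1-|z|^2)(1-|z'|^2)|1-z\ov z'|^2}$$
and $\E|\det(1-\ov zU)|^{2p}\leq(1-r)^{-p^2}$. Finally, $\xi\log S_z=2\re\tr\big(\xi\,\ov zU(1-\ov zU)^{-1}\big)$, and the matrix multiplying $\xi$ has Hilbert--Schmidt norm at most $\sqrt n/(1-R)$.
\end{proof}

We will use Laplace's method in its usual form. For a smooth phase with a non-degenerate maximum in $k$ variables, normalized to be 0, and a smooth amplitude, the integral equals its Gaussian approximation up to $O(n^{-k/2-1})$. This is uniform in parameters varying in a compact set.

\begin{lemma}\label{lemma_L}
We have $\sigma_z^2=\sqrt{\pi n}\,m^{2n-1}(1+O(n^{-1}))$ and $\|LY_z+\lambda_zY_z\|_2\leq Cn^{3/2}$.
\end{lemma}
\begin{proof}
By \eqref{e_moments},
$$\sigma_z^2=(n-1)\int_0^1\big(m^2-(a-t)^2\big)^{n-2}(r+a)^2da.$$
Laplace's method gives the first assertion. It also shows that $(a-t)^2$ has mean $O(1/n)$ for the probability density proportional to this integrand.

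Write $F_z=\sum_kz^{n-k}E_k$, where $E_k$ is homogeneous of degree $k$ in $U$. The $E_k$ are orthogonal. Each is a combination of coefficients of $(y\cdot Ux)^k$, so \eqref{e_hol} implies $LE_k=-k(k+n-1)E_k$.

Give $k$ the probability $r^{n-k}\|E_k\|_2^2/\sigma_z^2$. By \eqref{e_moments}, this law is obtained by drawing $a$ with the above density, and then a binomial variable with parameters $n$ and $a/(r+a)$. Since $|a/(r+a)-t/m|\leq|a-t|/m$, the mean of $(k-nt/m)^2$ is $O(n)$. As $t+m=1$, we also have $|k(k+n-1)-\lambda_z|\leq Cn(|k-nt/m|+1)$. This gives the second assertion.
\end{proof}

For a $2\times2$ contraction $Z$, put
$$a:=|Z_{11}|^2,\qquad d:=|Z_{22}|^2,\qquad b:=|Z_{12}|^2+|Z_{21}|^2.$$
Let $\Tc$ be the set of matrices $\sqrt t\,V$, where $V$ is unitary and either diagonal or antidiagonal. It is the union of two tori of real codimension 6. Let $\eta=\eta(Z)$ be the distance from $Z$ to $\Tc$.

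\begin{lemma}\label{lemma_saddle}
We have $\Phi_rJ\leq m^4(1-c\eta^2)$ on the set of contractions. Near the diagonal torus,
\begin{equation}\label{e_hess}
\log\frac{\Phi_rJ}{m^4}=-\frac{(a-t)^2+(d-t)^2+(1-r)b}{m^2}+O(\eta^3).
\end{equation}
Moreover, $\E|Y_z|^4\leq C$.
\end{lemma}
\begin{proof}
By \eqref{e_amgm}, $\Phi_rJ\leq m^4$. Equality requires $Z=\sqrt t\,V$ with $V$ unitary and $|\per V|=1$. Since $|\per V|=\big||V_{11}|^2-|V_{12}|^2\big|$, this means $Z\in\Tc$. With $q:=2\re(Z_{11}Z_{22}\ov Z_{12}\ov Z_{21})$, we have
$$\Phi_r=(r+a)(r+d)+rb+q+|Z_{12}Z_{21}|^2,\qquad J=(1-a)(1-d)-b-q+|Z_{12}Z_{21}|^2.$$
Both functions equal $m^2$ on $\Tc$. So the terms $\pm q$ cancel to second order in $\log(\Phi_rJ)$, and we get \eqref{e_hess}. Exchanging the columns preserves $\Phi_r$ and $J$ and exchanges the two tori. The first assertion now follows by compactness.

By \eqref{e_density} and \eqref{e_moments}, we deduce that $\E|F_z|^4\leq Cn^4m^{4n}\int e^{-cn\eta^2}dZ\leq Cnm^{4n}\leq C\sigma_z^4$.
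\end{proof}

\begin{lemma}\label{lemma_hol}
Fix $K>0$. If $|z_1|,|z_2|\leq R$ and $|z_1-z_2|\leq K/\sqrt n$, then $\|\Gamma(Y_{z_1},Y_{z_2})\|_2\leq Cn$, with $C=C(R,K)$.
\end{lemma}
\begin{proof}
Let $g(s):=\big(\begin{smallmatrix}1&s_1\\s_2&1\end{smallmatrix}\big)$. In \eqref{e_dual}, replace the matrices $x$ and $x'$ by $xg(s)$ and $x'g(s')$, and apply $\partial:=\partial_{s_1}\partial_{s_2}\partial_{s'_1}\partial_{s'_2}$ at $s=s'=0$. On the left side, this inserts the factor $(y_1\cdot Ux_2)(y_2\cdot Ux_1)$ and its analogue for $\ov U$. By \eqref{e_hol}, extraction at $z_1$ and $z_2$ gives
$$\E|\Gamma(F_{z_1},F_{z_2})|^2=\E\,\partial\Big[\Phi\big(g(s)Zg(s')^T,\ov Z\big)^n\Big].$$

If $Z\in\Tc$, each first derivative of $g(s)Zg(s')^T$ at 0 has a single non-zero entry. Both the entry of $Z$ at this position and the opposite entry vanish. So the four first derivatives of $\Phi(g(s)Zg(s')^T,\ov Z)$ vanish on $\Tc$, and they are $O(\eta)$ in general. Here and below, $t,m,\Tc,\eta$ are defined using $r:=(|z_1|^2+|z_2|^2)/2$.

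The chain rule expresses $\partial[\Phi^n]$ as a sum over the partitions of the four variables. A partition with $j$ blocks has a coefficient at most $n^j$, and has at least $2j-4$ singletons. Hence
$$|\partial[\Phi^n]|\leq Cn^2(1+n\eta^2)^2\,|\Phi(Z,\ov Z)|^{n-4}.$$
From the definition of $\Phi$, and since $a-d$ vanishes on $\Tc$,
$$|\Phi(Z,\ov Z)|\leq\Phi_r(Z)+\tfrac12\big||z_1|^2-|z_2|^2\big|\,|a-d|\leq\Phi_r(Z)+C\eta/\sqrt n.$$
Lemma \ref{lemma_saddle} then gives $(|\Phi|J)^{n-4}\leq Cm^{4n}e^{-cn\eta^2}$. Integrating against \eqref{e_density}, we find $\E|\Gamma(F_{z_1},F_{z_2})|^2\leq Cn^3m^{4n}$.

Finally, $\frac14(1+|z_1|^2)(1+|z_2|^2)=m^2+O(1/n)$. So Lemma \ref{lemma_L} implies $\sigma_{z_1}^2\sigma_{z_2}^2\geq cnm^{4n}$.
\end{proof}

The local results rest on the next estimate.

\begin{proposition}\label{prop_gradient}
We have $\|\lambda_z^{-1}\Gamma(Y_z,\ov Y_z)-S_z\|_2\leq Cn^{-1/2}$.
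\end{proposition}
\begin{proof}
Put $T:=\lambda_z^{-1}\Gamma(Y_z,\ov Y_z)$. Since $\E S_z^2=(1-r)^{-2}$, it is enough to prove
\begin{equation}\label{e_goal}
\E T^2=(1-r)^{-2}+O(n^{-1})\qquad\text{and}\qquad\E(TS_z)\geq(1-r)^{-2}-O(n^{-1}).
\end{equation}
By \eqref{e_mixed}, we obtain $\Gamma(F_z,\ov F_z)$ in place of $|F_z|^2$ if we multiply by $(x_j\cdot x_j')(y_j\cdot y_j')$ before the extraction in the index $j$. On the right side of \eqref{e_dual}, this multiplication is the operator $\Delta_j:=\partial^2/\partial Z_{jj}\partial\ov Z_{jj}$. In particular,
$$\E\,\Gamma(F_z,\ov F_z)^2=\E\,\Delta_1\Delta_2\big[\Phi_r^n\big].$$

The function $\Delta_1\Delta_2[\Phi_r^n]$ is $\Phi_r^{n-4}$ times a polynomial in $n$ with smooth coefficients, whose leading term is $n^4|\partial_{Z_{11}}\Phi_r|^2|\partial_{Z_{22}}\Phi_r|^2$. This term equals $\lambda_z^2\Phi_r^4$ on the diagonal torus and vanishes on the other one. By Lemma \ref{lemma_saddle}, the complement of a neighborhood of $\Tc$ has an exponentially small relative contribution, and Laplace's method applies near each torus. For the diagonal one, we use the variables $a,d,Z_{12},Z_{21}$, with the arguments of $Z_{11},Z_{22}$ as parameters. By \eqref{e_hess}, up to a factor $1+O(n^{-1})$, the expectation equals
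$$\lambda_z^2\cdot\frac{n^4}{\pi^4}\,m^{4n-8}\Big(\pi m\sqrt{\frac\pi n}\Big)^2\Big(\frac{\pi m^2}{n(1-r)}\Big)^2=\frac{\lambda_z^2\,\pi n\,m^{4n-2}}{(1-r)^2}.$$
With Lemma \ref{lemma_L}, this gives the first part of \eqref{e_goal}.

For the second part, let $g,h$ be independent standard complex Gaussian vectors in $\C^n$. In \eqref{e_dual}, take
$$x_2=g,\qquad y_2=\ov z\,\ov g,\qquad x_2'=h,\qquad y_2'=z\ov h,$$
and average over $g,h$. Since $|z|<1$ and $|Z_{22}|\leq1$, the integrals converge absolutely, locally uniformly in the other vectors. On the left side, we get the factor $|\det(1-\ov zU)|^{-2}$.

On the right side, put $D:=1-rd$. We apply to each coordinate the Gaussian identity
$$\E\exp\big(Z_{22}g_ih_i+r\ov Z_{22}\ov g_i\ov h_i+\alpha h_i+\alpha'\ov h_i+\beta g_i+\beta'\ov g_i\big)
=\frac1D\exp\frac{\alpha\alpha'+\beta\beta'+r\ov Z_{22}\alpha\beta+Z_{22}\alpha'\beta'}D,$$
obtained by integrating first in $g_i$ and then in $h_i$. Here $\alpha,\alpha',\beta,\beta'$ are the $i$-th coordinates of $Z_{12}x_1$, $z\ov Z_{12}y_1$, $Z_{21}x_1'$, $\ov z\ov Z_{21}y_1'$. After extraction at $z$ in the index 1, we obtain
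$$\E\big(\Gamma(F_z,\ov F_z)\,|\det(1-\ov zU)|^{-2}\big)=\E\,\Delta_1\big[\Psi^n\big],$$
where
$$\Psi(Z):=\frac1D\bigg[r\Big(1+\frac{|Z_{12}|^2}D\Big)\Big(1+\frac{|Z_{21}|^2}D\Big)+\Big|Z_{11}+\frac{rZ_{12}\ov Z_{22}Z_{21}}D\Big|^2\bigg].$$

The integrand
$$\Delta_1[\Psi^n]=n(n-1)\Psi^{n-2}|\partial_{Z_{11}}\Psi|^2+nD^{-1}\Psi^{n-1}$$
is non-negative. So we get a lower bound by restricting to a small neighborhood of the circle $\{a=t,\ b=d=0\}$. On this circle, $\Psi=J=m$ and $n^2|\partial_{Z_{11}}\Psi|^2=\lambda_z\Psi^2$. Up to terms of order 3 in the distance to the circle, we have
$$\log\frac{\Psi J}{m^2}=-\frac{(a-t)^2}{m^2}-\frac{(1-r)b}m-(1-r)d.$$
By Laplace's method, the neighborhood contributes, up to a factor $1+O(n^{-1})$,
$$\lambda_z\cdot\frac{n^4}{\pi^4}\,m^{2n-4}\cdot\pi m\sqrt{\frac\pi n}\cdot\Big(\frac{\pi m}{n(1-r)}\Big)^2\frac\pi{n(1-r)}=\frac{\lambda_z\sqrt{\pi n}\,m^{2n-1}}{(1-r)^3}.$$
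Multiplying by $(1-r)/(\lambda_z\sigma_z^2)$ gives the second part of \eqref{e_goal}.
\end{proof}

Meckes \cite{Meckes} showed by Stein's method that an eigenfunction of the Laplacian is nearly Gaussian when its gradient has nearly constant length. We need a version in which this length is random but varies slowly.

\begin{lemma}\label{lemma_stein}
Fix $v,B>0$ and write $S=S_z$, $\lambda=\lambda_z$. Let $Y$ be a smooth complex function on $\U(n)$ with $\|Y\|_2\leq B$. Suppose that
$$Y+\lambda^{-1}LY,\qquad\lambda^{-1}\Gamma(Y,Y),\qquad\lambda^{-1}\Gamma(Y,\ov Y)-vS$$
have $L^2$ norms at most $\epsilon$, where $n^{-1/2}\leq\epsilon\leq1$. Then the law of $X:=S^{-1/2}\re Y$ is within total variation distance $C\epsilon$ of $\mathcal N(0,v/2)$, and
$$\Prob\{|X|\leq s\}\leq C(s+\epsilon^{3/2})\quad\text{for all } s>0,$$
with $C=C(R,v,B)$.
\end{lemma}
\begin{proof}
Put $G:=\re Y$, so that $2\Gamma(G,G)=\Gamma(Y,\ov Y)+\re\Gamma(Y,Y)$. Let $\varphi$ be a $C^1$ function on the real line. Integrating $S^{-1/2}\varphi(X)LG$ by parts gives
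\begin{equation}\label{e_stein}
\E\big(X\varphi(X)\big)=\E\big(\Theta\varphi'(X)\big)+\E\big(e_1\varphi(X)\big)+\E\big(e_2[\varphi(X)+X\varphi'(X)]\big),
\end{equation}
where
$$\Theta:=\frac{\Gamma(G,G)}{\lambda S}\geq0,\qquad e_1:=\frac{G+\lambda^{-1}LG}{\sqrt S},\qquad e_2:=-\frac{\Gamma(G,\log S)}{2\lambda\sqrt S}.$$
By Lemma \ref{lemma_S}, we have $|e_2|\leq Cn^{-1/2}S^{-1/2}(\lambda^{-1}\Gamma(G,G))^{1/2}$, and the last factor is bounded in $L^4$. Since $S^{-1}$ is bounded in every $L^p$, H\"older's inequality yields
$$\|X\|_{3/2}\leq C\qquad\text{and}\qquad\|\Theta-v/2\|_{3/2}+\|e_1\|_1+\|e_2\|_3\leq C\epsilon.$$
Hence $|\E(X\varphi(X)-\frac v2\varphi'(X))|\leq C\epsilon(\|\varphi\|_\infty+\|\varphi'\|_\infty)$.

For a continuous function $0\leq h\leq1$, Stein's equation
$$\frac v2\varphi'(x)-x\varphi(x)=h(x)-\int h\,d\mathcal N(0,v/2)$$
has a $C^1$ solution with $\|\varphi\|_\infty+\|\varphi'\|_\infty\leq C(v)$, see \cite[Ch.~3]{NP}. This gives the first assertion.

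Now take $\varphi(x):=\arctan(x/s)$. Then $\varphi$ and $x\varphi'$ are bounded uniformly in $s$, so \eqref{e_stein} gives $\E(\Theta\varphi'(X))\leq C$. We have $\varphi'\geq0$ everywhere and $\varphi'\geq1/(2s)$ on $[-s,s]$. Therefore $\Prob\{|X|\leq s,\ \Theta\geq v/4\}\leq Cs$. Finally, $\Prob\{\Theta<v/4\}\leq C\epsilon^{3/2}$ by Markov's inequality.
\end{proof}

By Lemmas \ref{lemma_L}, \ref{lemma_hol} and Proposition \ref{prop_gradient}, the last lemma applies to $Y_z$ with $v=1$ and $\epsilon=Cn^{-1/2}$. Together with the concentration inequality of Section \ref{s_abstract}, this controls the potential up to a bounded error.

\begin{proposition}\label{prop_log}
We have $\E\big|\log|Y_z|\big|^{6/5}\leq C$.
\end{proposition}
\begin{proof}
Let $x>0$. Markov's inequality gives $\Prob\{|Y_z|\geq e^x\}\leq e^{-2x}$. If $|Y_z|\leq e^{-x}$, then $S_z\leq e^{-x}$ or $S_z^{-1/2}|\re Y_z|\leq e^{-x/2}$. By Lemmas \ref{lemma_S} and \ref{lemma_stein}, we get
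$$\Prob\{|Y_z|\leq e^{-x}\}\leq Ce^{-x/2}+Cn^{-3/4}.$$
Since $\E|Y_z|^4\leq C$, Proposition \ref{prop_conc} bounds the same probability by $Ce^{-cx/\sqrt n}$. Using $\min(p,q)\leq p^{5/6}q^{1/6}$, we obtain
$$\Prob\{|Y_z|\leq e^{-x}\}\leq Ce^{-x/2}+Cn^{-5/8}e^{-cx/(6\sqrt n)}.$$
The integral of the right side against $x^{1/5}dx$ is at most $C+Cn^{3/5-5/8}$, which is bounded.
\end{proof}

\noindent{\bf End of the proof of Theorem \ref{th_local}.}
(1) By Lemma \ref{lemma_L}, we have
$$\log\sigma_z=nh_1(z)-\tfrac12\log m+\tfrac14\log(\pi n)+O(n^{-1}).$$
Since $\Delta\phi$ has integral 0, Green's formula gives
\begin{equation}\label{e_green}
D_n(\phi)=\frac1{2\pi}\int\Big(\log|Y_z|-\frac12\log(1+|z|^2)+O(n^{-1})\Big)\Delta\phi(z)\,d\Leb(z),
\end{equation}
where the error term is deterministic. It remains to apply Proposition \ref{prop_log}.

\smallskip

(2) Fix $z\in\D$ and choose $R>|z|$. Put $z_w:=z+(1+r)w/\sqrt{2n}$ and
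$$f_n(w):=\Big(\frac{1+r}{1+\ov zz_w}\Big)^{2n}\frac{F_{z_w}}{\sigma_z}=\gamma_n(w)Y_{z_w},$$
where $\gamma_n$ is deterministic. On any fixed disc and for large $n$, the function $f_n$ is holomorphic and its zeros are the rescaled roots. Lemma \ref{lemma_L} and the identity $(1+r)(1+|z_w|^2)=|1+\ov zz_w|^2+|z_w-z|^2$ imply that $|\gamma_n(w)|^2\to e^{|w|^2}$ locally uniformly.

Consider
$$H_n(w,w'):=\lambda_z^{-1}\Gamma\big(f_n(w),\ov{f_n(w')}\big)-e^{w\ov w'}S_z.$$
This function takes values in $L^2(\U(n))$ and is holomorphic in $(w,\ov w')$. It is locally bounded, uniformly in $n$, by Proposition \ref{prop_gradient} and the Cauchy--Schwarz inequality. We have $\lambda_{z_w}/\lambda_z\to1$, and $\|S_{z_w}-S_z\|_2\to0$ by Lemma \ref{lemma_S}. So the same proposition gives $\|H_n(w,w)\|_2\to0$.

For any unit vectors $\chi_n\in L^2(\U(n))$, the functions $\langle H_n,\chi_n\rangle$ form a normal family. Their limits vanish on $\{w=w'\}$, hence identically. Choosing $\chi_n$ to realize the norm at a given point, we see that $\|H_n(w,w')\|_2\to0$ for all $w,w'$.

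Let $w_1,\ldots,w_k$ be distinct and let $(\alpha_1,\ldots,\alpha_k)\in\C^k\setminus\{0\}$. By the above discussion and Lemmas \ref{lemma_L} and \ref{lemma_hol}, we can apply Lemma \ref{lemma_stein} to $Y=\sum\alpha_jf_n(w_j)$, with $\epsilon\to0$ and
$$v=\sum_{j,l}\alpha_j\ov\alpha_le^{w_j\ov w_l}>0.$$
By the Cram\'er--Wold theorem, the finite-dimensional laws of $S_z^{-1/2}f_n$ converge to those of $f$. Moreover, $\E|S_z^{-1/2}f_n(w)|$ is locally bounded, uniformly in $n$. The submean inequality and Montel's theorem then give tightness. So $S_z^{-1/2}f_n$ converges in law to $f$ for the locally uniform topology, and Hurwitz's theorem gives the convergence of the zeros.

\smallskip

(3) Put $\ell_n(z):=\log|Y_z|-\frac12\log S_z$. By Lemma \ref{lemma_S} and Proposition \ref{prop_log}, these variables are bounded in $L^{6/5}$, locally uniformly in $z\in\D$. The function $\log S_z-\log(1-|z|^2)$ is harmonic on $\D$. So \eqref{e_green} becomes
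$$D_n(\phi)=\frac1{4\pi}\int\log\frac{1-|z|^2}{1+|z|^2}\,\Delta\phi\,d\Leb+\frac1{2\pi}\int\ell_n\,\Delta\phi\,d\Leb+O(n^{-1}).$$
After integration by parts, the first term is the constant in the statement. We have to show that the second one tends to 0 in $L^1$.

Fix $K>0$ and let $\ell_{n,K}(z)$ be the mean of $\ell_n$ on the disc of center $z$ and radius $K/\sqrt n$. Since $\Delta\phi$ is uniformly continuous, replacing $\ell_n$ by $\ell_{n,K}$ changes the integral by $o(1)$ in $L^1$. For fixed $z$, Lemma \ref{lemma_S} gives
$$\E|\log S_{z_w}-\log S_z|\leq\|S_{z_w}-S_z\|_2\,\|S_{z_w}^{-1}+S_z^{-1}\|_2\to0,$$
locally uniformly in $w$. The map $g\mapsto\log|g|$ is continuous from non-zero holomorphic functions to $L^1_{\rm loc}$. So by the proof of (2), $\ell_{n,K}(z)$ converges in law to the mean of $\log|f(w)e^{-|w|^2/2}|$ on the disc $\{|w|\leq\sqrt2K/(1+r)\}$.

The variables $f(w)e^{-|w|^2/2}$ are standard complex Gaussian, with correlations of modulus $e^{-|w-w'|^2/2}$. Hence the expectation of this mean is a universal constant $c_0$, and its variance tends to 0 as $K\to\infty$. By uniform integrability,
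$$\lim_{K\to\infty}\lim_{n\to\infty}\E|\ell_{n,K}(z)-c_0|=0.$$
We conclude by dominated convergence, using again that $\Delta\phi$ has integral 0. \hfill$\square$

\medskip

\noindent{\bf Proof of Corollary \ref{cor_per}.}
At $z=0$ we have $S_0=1$ and $F_0=\per U$. By \eqref{e_moments},
$$\sigma_0^2=(n-1)\int_0^1a^n(1-a)^{n-2}da=\binom{2n-1}n^{-1}.$$
Lemma \ref{lemma_stein} applies to $e^{i\vartheta}Y_0$ for every real $\vartheta$, with $v=1$ and $\epsilon=Cn^{-1/2}$. The case $\vartheta=0$ is the total variation estimate, and the Cram\'er--Wold theorem gives the convergence in law. \hfill$\square$

\end{document}
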